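\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\renewcommand{\P}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\sL}{\mathcal L}
\newcommand{\sP}{\mathcal P}
\newcommand{\sI}{\mathcal I}
\newcommand{\sF}{\mathcal F}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Exact exponents for discrete heat equations]{Exact Lyapounov exponents and intermittency for discrete nonlinear stochastic heat equations}
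\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $u_{n+1}(x)-u_n(x)=(\sL u_n)(x)+\sigma(u_n(x))\xi_n(x)$ on $\Z^d$, where $\sL$ generates an arbitrary random walk and the noise is i.i.d. If the solution is unbounded and $\sigma(z)/z\to\nu$ as $|z|\to\infty$, then its moment Lyapounov exponent of every real order $p\ge1$ exists and equals that of the linear equation with slope $\nu$. When the slope has no limit, we obtain optimal two-sided bounds. The solution may change sign. For walks of finite range in dimensions one and two, we prove intermittency on the whole range $p\ge1$, for every noise law. In higher dimensions we classify the ways in which intermittency can fail, and we exhibit an equation that grows exponentially without being intermittent.
\end{abstract}
\keywords{Intermittency, Lyapounov exponents, stochastic heat equations}
\maketitle

\section{Introduction}

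Consider the fully discrete stochastic heat equation
\begin{equation}\label{heat}
u_{n+1}(x)-u_n(x)=(\sL u_n)(x)+\sigma(u_n(x))\xi_n(x)\qquad\text{for $n\ge0$ and $x\in\Z^d$}.
\end{equation}
Here $\sL$ generates a random walk, $u_0$ is bounded and non-random, and the $\xi_n(x)$ are independent copies of a random variable $\xi$ with mean 0 and variance 1. The walk averages the solution, while the noise builds peaks. The net effect is measured by the moment Lyapounov exponents
\begin{equation}\label{gamma}
\gamma(p):=\lim_{n\to\infty}\frac1n\sup_{x\in\Z^d}\ln\E(|u_n(x)|^p),
\end{equation}
when these limits exist. Following Carmona and Molchanov \cite{CM}, the solution is called \emph{intermittent} if $\gamma(p)/p$ is strictly increasing on $[1,\infty)$. The case $\sigma(z)=\nu z$ is the parabolic Anderson model.

Foondun and Khoshnevisan \cite[Theorems 2.1 and 2.3]{FK12} proved that, for Lipschitz $\sigma$ and $p\ge2$,
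\begin{equation}\label{old}
\frac12\ln\Upsilon^{-1}(L_\sigma^{-2})\le\limsup_{n\to\infty}\frac1n\sup_x\ln\|u_n(x)\|_p\le\frac12\ln\Upsilon^{-1}\big((c_p\|\xi\|_p\lip_\sigma)^{-2}\big).
\end{equation}
Here $L_\sigma:=\inf_{z\ne0}|\sigma(z)/z|$, $\lip_\sigma$ is the Lipschitz constant, $c_p$ is Burkholder's constant, and $\Upsilon$ is recalled in \eqref{Ups}.\footnote{The factor $\|\xi\|_p$ is not printed in \cite{FK12}. It is needed, since $u_1(x)$ need not be in $L^p$ when $\xi$ is not.} For the lower bound they require either $\inf u_0>0$, or a finitely supported $u_0\not\equiv0$ together with $\sigma(0)=0$ and a walk of finite range. Unless both vanish, the two bounds agree only when $p=2$ and $L_\sigma=\lip_\sigma$. Their result on intermittency concerns $p\ge2$ and bounded noise that is weak enough to keep the solution non-negative.

Later work on nonlinear equations has mostly concerned continuous time. Building on Cox, Fleischmann and Greven \cite{CFG}, Joseph, Khoshnevisan and Mueller \cite{JKM} compared the integer moments of non-negative solutions with those of the Anderson models with slopes $L_\sigma$ and $\lip_\sigma$. Chen and Kim \cite{CK} extended such comparisons. These results leave a gap whenever the two slopes differ. The paper \cite{JKM} also records a question of Corwin and Tribe: can Lyapounov exponents be transferred from linear equations to nonlinear ones? That the growth of $\sigma$ at infinity matters was already seen in \cite{FK09}.

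Much more is known for \emph{linear} equations with \emph{positive} solutions. See \cite{BCL,BCCK} for the existence of exponents of real order, and \cite{BN} for their size in the two-dimensional directed polymer. Junk \cite{Junk} and Junk and Lacoin \cite{JL1,JL2} have analyzed the order at which the moments of a polymer begin to grow exponentially. In the weak disorder phase that order is at least $1+2/d$. For weights that are not positive, Derrida, Evans and Speer \cite{DES} established on trees an additional phase, governed by the second moment; see also \cite{MM}.

Our first goal is to replace \eqref{old} by an identity. We show that only the slope of $\sigma$ at infinity matters: if $\sigma(z)/z\to\nu$, then every unbounded solution has the exponents of the Anderson model with slope $\nu$. This answers the discrete form of the question of Corwin and Tribe. Our second goal is to decide when the solution is intermittent, without assuming positivity. For non-degenerate walks of finite range it always is when $d\le2$ and $\nu>0$. When $d\ge3$ there are exactly two other possibilities, and one of them is a lattice counterpart of the additional phase of \cite{DES}.

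Section \ref{sec2} contains the statements. Sections \ref{sec3} and \ref{sec4} develop the tools, and Section \ref{sec5} completes the proofs. In Section \ref{sec6} we construct a solution that grows exponentially and is not intermittent.

We write $\|X\|_p:=\{\E(|X|^p)\}^{1/p}$, and $\|\cdot\|_{\ell^p}$ for norms of functions on $\Z^d$. The letters $c$ and $C$ denote positive finite constants that may change from line to line.

\section{Main results}\label{sec2}

Let $\sP:=\sL+\sI$ be the transition operator of the walk, and $P^n_{x,y}=P^n_{0,y-x}$ the kernel of $\sP^n$. We say that $\sL$ is \emph{local} if $P_{0,\bullet}$ has finite support. Put $\phi(\theta):=\sum_xe^{i\theta\cdot x}P_{0,x}$ and $q_n:=\sum_x(P^n_{0,x})^2$. As in \cite{FK12}, define
\begin{equation}\label{Ups}
\Upsilon(\lambda):=\frac1{(2\pi)^d}\int_{(-\pi,\pi)^d}\frac{\dd\theta}{\lambda-|\phi(\theta)|^2}=\sum_{n\ge0}\lambda^{-n-1}q_n\qquad\text{for $\lambda>1$},
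\end{equation}
and $\Upsilon^{-1}(t):=\sup\{\lambda>1:\Upsilon(\lambda)>t\}$ for $t\in(0,\infty]$, with $\sup\varnothing:=1$.

We assume only that $\sigma$ is Borel and $|\sigma(z)|\le C(1+|z|)$. Let
\[
I:=\{p\ge1:\|\xi\|_p<\infty\}\supseteq[1,2].
\]
By induction, \eqref{heat} defines $\mathbf u=\{u_n(x)\}$ uniquely, and $\sup_x\|u_n(x)\|_p<\infty$ for all $n$ and $p\in I$.

We first introduce the exponents of the linear equation. For $\nu\ge0$ let $A_n$ be the random matrix with entries $A_n(x,y):=P_{x,y}+\nu\xi_n(x)\1_{\{x=y\}}$. Set
\[
G_{m,n}:=A_{n-1}\cdots A_m,\qquad G_{m,m}:=\sI,\qquad G_n:=G_{0,n}.
\]
Thus $G_nu_0$ solves the Anderson model. With $\nu$ and $p$ understood, put
\[
g_n(x):=\|G_n(x,0)\|_p,\qquad a_n:=\sup_xg_n(x),\qquad b_n:=\sum_xg_n(x).
\]

\begin{proposition}\label{prlin}
For all $\nu\ge0$ and $p\in I$, the limits
\[
h_\nu(p):=\lim_{n\to\infty}\frac1n\ln a_n=\lim_{n\to\infty}\frac1n\ln b_n
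\]
exist, agree, and lie in $[0,\infty)$. The function $h_\nu(p)$ is continuous in $\nu$ and non-decreasing in $p$, and $p\,h_\nu(p)$ is convex in $p$. Moreover, $h_\nu(2)=\frac12\ln\Upsilon^{-1}(\nu^{-2})$.
\end{proposition}

For $\nu>0$ and $p\notin I$ we set $h_\nu(p):=\infty$. The asymptotic slopes of $\sigma$ are
\[
\nu_-:=\liminf_{|z|\to\infty}|\sigma(z)/z|\qquad\text{and}\qquad\nu_+:=\limsup_{|z|\to\infty}|\sigma(z)/z|.
\]

\begin{definition}
The solution $\mathbf u$ is \emph{unbounded} if for every $\ell<\infty$ there are $n$ and $x$ such that $\P\{|u_n(x)|>\ell\}>0$.
\end{definition}

\begin{theorem}\label{thmain}
Let $p\in I$, and suppose that
\begin{equation}\label{S}
\text{$\sigma(z)/z\ge0$ for all large $|z|$,\quad or $\xi$ is symmetric,\quad or $p=2$.}
\end{equation}
If $\mathbf u$ is unbounded, then
\begin{equation}\label{main}
h_{\nu_-}(p)\le\liminf_{n\to\infty}\frac1n\sup_x\ln\|u_n(x)\|_p\le\limsup_{n\to\infty}\frac1n\sup_x\ln\|u_n(x)\|_p\le h_{\nu_+}(p).
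\end{equation}
In particular, if $\nu_-=\nu_+=\nu$, then the limit \eqref{gamma} exists and
\[
\gamma(p)=p\,h_\nu(p).
\]
The solution is unbounded whenever $L_\sigma>0$ and $u_0\not\equiv0$. If $L_\sigma>0$ and $\inf_x|u_0(x)|>0$, then \eqref{main} also holds with $\inf_x$ in place of $\sup_x$.
\end{theorem}

A bounded solution has no positive exponent, so unboundedness is necessary whenever $h_{\nu_-}(p)>0$. Some condition on signs is needed as well: $\sigma(z)=-z$ gives the Anderson model with noise $-\xi$, whose exponents differ in general. Both bounds in \eqref{main} can be attained by one and the same Lipschitz $\sigma$ (Remark \ref{remsharp}). Hence they are optimal, and the limit \eqref{gamma} can fail to exist when $\nu_-<\nu_+$.

The case $p=2$ of Theorem \ref{thmain} contains the lower bound in \eqref{old}, with $\nu_-$ in place of $L_\sigma$ and without locality. Remark \ref{remRio} improves the upper bound in \eqref{old} when \eqref{S} fails.

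If $\sL$ is local, $\sigma(0)=0$ and $u_0$ has finite support, then $u_n$ vanishes off a non-random set of $O(n^d)$ sites. In that case \eqref{main} also holds with $\|\sup_x|u_n(x)|\|_p$ in place of $\sup_x\|u_n(x)\|_p$, which sharpens \cite[Theorem 2.3]{FK12}.

We turn to intermittency, and fix $\nu>0$. If $h_\nu(p)=h_\nu(p')$ for some $p<p'$ in $I$, then the convexity and monotonicity in Proposition \ref{prlin} force $h_\nu$ to be constant on $[1,p']$. Therefore, with
\[
p_c:=\sup\{p\ge1:h_\nu(p)=h_\nu(1)\},
\]
the function $h_\nu$ is constant on $[1,p_c)$ and strictly increasing on $[p_c,\infty)\cap I$. The usual way to bound $p_c$ starts from $h_\nu(1)=0$, as in \cite{CM,FK12}. That identity can fail for solutions that change sign.

\begin{theorem}\label{threc}
Suppose that the increments of the walk are not a.s.\ constant, and that
\begin{equation}\label{rec}
\int_{(-\pi,\pi)^d}\frac{\dd\theta}{1-\Re\phi(\theta)}=\infty.
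\end{equation}
Then for every $\nu>0$ we have $h_\nu(p)>0$ for all $p>1$, and $p_c\le2$.
\end{theorem}

Condition \eqref{rec} says that the walk with transition operator $\frac12(\sP+\sP^*)$ is recurrent. It holds for all walks of finite variance when $d\le2$.

\begin{theorem}\label{thtri}
If $\sL$ is local and $\nu>0$, then exactly one of the following holds:
\begin{enumerate}
\item[(I)] $p_c=1$;
\item[(II)] $p_c\ge1+2/d$, and $h_\nu=0$ on $[1,p_c)$;
\item[(III)] $p_c\ge2+4/d$, and $h_\nu=\frac12\ln\Upsilon^{-1}(\nu^{-2})>0$ on $[1,p_c)$.
\end{enumerate}
\end{theorem}

Theorem \ref{threc} excludes (II) and (III). Together with Theorem \ref{thmain}, this yields the following.

\begin{corollary}
Let $d\le2$, and let $\sL$ be local with non-constant increments. If $\sigma(z)/z\to\nu>0$ as $|z|\to\infty$ and $\mathbf u$ is unbounded, then $\gamma(p)$ exists for all $p\in I$, and $\gamma(p)/p$ is strictly increasing on $I$.
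\end{corollary}

This fails in every dimension $d\ge3$. Case (II) occurs when $\nu^2\Upsilon(1^+)\le1$, and its bound on $p_c$ is the analogue of the polymer result of \cite{Junk,JL1}. Case (III) occurs by Proposition \ref{prex}. We do not know whether locality can be removed from Theorem \ref{thtri}.

\section{Some auxiliary results}\label{sec3}

Since $q_n=(2\pi)^{-d}\int|\phi|^{2n}$, and $\phi$ is continuous with $\phi(0)=1$, every random walk satisfies
\begin{equation}\label{subexp}
1\ge\sup_xP^n_{0,x}\ge q_n=e^{-o(n)}.
\end{equation}

\subsection{Random signs}

Let $z_0$ be a median of $\xi$. On a larger probability space there is a uniform sign $\epsilon\in\{-1,1\}$ with $\epsilon(\xi-z_0)=|\xi-z_0|$. Then
\[
\alpha:=\E(\epsilon\xi)=\E|\xi-z_0|>0\qquad\text{and}\qquad\E(\xi\mid\epsilon)=\alpha\epsilon.
\]
We take the pairs $(\xi_n(x),\epsilon_n(x))$ to be independent copies of $(\xi,\epsilon)$, and let $\sF_n$ be generated by those with time index less than $n$. A random field $f$ is \emph{admissible at time $m$} if it is $\sF_m$-measurable and $\sup_y\|f(y)\|_p<\infty$.

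The following lemma isolates the paths through one point. It takes the place of positivity in all our lower bounds.

\begin{lemma}\label{lempin}
If $f$ is admissible at time $m$ and $n>m$, then for all $x$ and $y$,
\begin{equation}\label{pin}
\E\big[\epsilon_m(y)(G_{m,n}f)(x)\,\big|\,\sF_m,G_{m+1,n}\big]=\alpha\nu\,G_{m+1,n}(x,y)f(y).
\end{equation}
Moreover,
\begin{equation}\label{twosided}
\alpha\nu\,g_{n-m-1}(x-y)\|f(y)\|_p\le\|(G_{m,n}f)(x)\|_p\le b_{n-m}\sup_z\|f(z)\|_p.
\end{equation}
\end{lemma}

\begin{proof}
Write $G_{m,n}f=G_{m+1,n}(\sP f+\nu\xi_mf)$. Only the term that contains $\xi_m(y)$ survives in \eqref{pin}. The first inequality in \eqref{twosided} follows from \eqref{pin}, Jensen's inequality and independence. The second follows from Minkowski's inequality and independence.
\end{proof}

\subsection{A comparison principle}

We exchange the noise coefficients one time step at a time, in the manner of \cite{CFG}. Because one of the two equations is linear, convexity is preserved and no positivity is needed. A superscript on $G$ indicates the value of $\nu$.

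\begin{proposition}\label{prcomp}
Let $w_{k+1}=\sP w_k+\varsigma_k\xi_k$ for $k\ge m$, where $w_m$ is admissible at time $m$ and $\varsigma_k$ is admissible at time $k$.
\begin{enumerate}
\item[(a)] Suppose $\varsigma_k=s_kw_k$, where $s_k$ is $\sF_k$-measurable and $\nu\le|s_k(x)|\le\nu'$. If all $s_k\ge0$, or $\xi$ is symmetric, or $p=2$, then
\[
\|(G^\nu_{m,n}w_m)(x)\|_p\le\|w_n(x)\|_p\le\|(G^{\nu'}_{m,n}w_m)(x)\|_p.
\]
\item[(b)] Suppose $|\varsigma_k|\ge\nu|w_k|$, and define $\hat G$ like $G$ with $\alpha\nu\epsilon_k(x)$ in place of $\nu\xi_k(x)$. Then $\E\Phi(w_n(x))\ge\E\Phi((\hat G_{m,n}w_m)(x))$ for every convex Lipschitz $\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
For convex $\Phi$ and $z\in\R$, the function $t\mapsto\E\Phi(z+t\xi)$ is convex and minimal at $0$. So it increases along each half-line that starts at $0$. It is even if $\xi$ is symmetric or $\Phi(z)=z^2$.

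For (a), take $\Phi(z)=|z|^p$ and $Y_k:=(G^\nu_{k,n}w_k)(x)$. Condition on $\sF_k$ and on the noise after time $k$. Then
\[
Y_k=z+\sum_yc_y\,\nu\,\xi_k(y)\qquad\text{and}\qquad Y_{k+1}=z+\sum_yc_y\,s_k(y)\xi_k(y),
\]
where $z$, $s_k$ and the summable coefficients $c_y$ are now constants. Replace $\nu$ by $s_k(y)$ at one site after another. Each replacement increases the expectation of $\Phi$, and the sums converge in $L^p$. Hence $\E\Phi(Y_k)\le\E\Phi(Y_{k+1})$. Since $Y_n=w_n(x)$, this proves the first inequality. The second is proved in the same way.

For (b), take $Y_k:=(\hat G_{k,n}w_k)(x)$. By Jensen's inequality, replacing $\xi_k$ by $\alpha\epsilon_k$ in $Y_{k+1}$ decreases $\E\Phi(Y_{k+1})$. The signs are symmetric, so the preceding argument then applies.
\end{proof}

\subsection{Second moments}\label{secsecond}

Let $\nu>0$, $\mu_n(x):=\E[G_n(x,0)^2]$ and $\bar\mu_n:=\sum_x\mu_n(x)$. Duhamel's principle and orthogonality give
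\begin{equation}\label{second}
\mu_n(x)=(P^n_{x,0})^2+\nu^2\sum_{j<n}\sum_y(P^{n-1-j}_{x,y})^2\mu_j(y).
\end{equation}
Hence $\sum_n\rho^{-n-1}\bar\mu_n=\sum_{i\ge0}\nu^{2i}\Upsilon(\rho)^{i+1}$ for $\rho>1$. Since also $\bar\mu_n\ge q_n$, we get
\begin{equation}\label{lambda}
\limsup_{n\to\infty}\bar\mu_n^{1/n}=\lambda:=\Upsilon^{-1}(\nu^{-2}).
\end{equation}
Suppose $\lambda>1$, so that $\nu^2\Upsilon(\lambda)=1$. Define, for $n\ge0$,
\begin{equation}\label{KW}
K(n+1,x):=\nu^2\lambda^{-n-1}(P^n_{x,0})^2,\qquad W(n+1,x):=\nu^2\lambda^{-n-1}\mu_n(x).
\end{equation}
Then $K$ is a probability law on $\{1,2,\dots\}\times\Z^d$. Equation \eqref{second} reads $W=K+K*W$, so $W=\sum_{i\ge1}K^{*i}$.

\begin{lemma}\label{lemrec}
If \eqref{rec} holds, then $\sum_nq_n=\infty$, $\lambda>1$, and $\sum_{n,x}W(n,x)^2=\infty$.
\end{lemma}

\begin{proof}
Put $\delta:=\delta(\theta):=1-\Re\phi(\theta)$. Since $1-|\phi|^2\le2\delta$, we have $\sum_nq_n=\Upsilon(1^+)=\infty$, and so $\lambda>1$.

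If $W$ were square summable, then $1/(1-\hat K)=1+\hat W$ would be square integrable on the torus of dimension $d+1$. Let $(\tau,Y)$ have law $K$, and let $\Theta\in(-\pi,\pi]$ equal $\theta\cdot Y$ modulo $2\pi$. Minkowski's inequality gives $\sum_xP^n_{x,0}|1-e^{i\theta\cdot x}|^2\le2n^2\delta$. As $K(n+1,x)\le\nu^2\lambda^{-n-1}P^n_{x,0}$, it follows that $\E(\Theta^2)\le C\delta$.

Set $t_0:=-\E\Theta/\E\tau$. Then $t_0\tau+\Theta$ is centered, so
\[
|1-\hat K(t_0,\theta)|\le\tfrac12\E[(t_0\tau+\Theta)^2]\le C\delta.
\]
The function $\hat K$ is Lipschitz in $t$, with constant $\E\tau$. So a bound of the same form holds for $|t-t_0|\le\delta$, and $\int|1-\hat K(t,\theta)|^{-2}\,\dd t\ge c/\delta(\theta)$. By \eqref{rec}, $1/(1-\hat K)$ is not square integrable.
\end{proof}

\begin{lemma}\label{lemdiff}
Let $K$ be any probability law on $\{1,2,\dots\}\times\Z^d$ with finite second moments, and $W:=\sum_{i\ge1}K^{*i}$. Then for $s\ge1$ and large $N$,
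\[
\sum_{n\le N}\sum_xW(n,x)^s\ge cN^{1-(s-1)d/2}.
\]
\end{lemma}

\begin{proof}
Let $(\tau_i,Y_i)$ be the walk with step law $K$, and $v:=\E Y_1/\E\tau_1$. The set $D:=\{(n,x):1\le n\le N,\ |x-nv|\le\sqrt N\}$ has $O(N^{1+d/2})$ points. For a small $c$ and all $1\le i\le cN$, the inequalities of Markov and Chebyshev give $\P\{(\tau_i,Y_i)\in D\}\ge\frac12$. Thus $\sum_DW\ge cN/3$, and H\"older's inequality finishes the proof.
\end{proof}

\section{A priori estimates}\label{sec4}

This section concerns the linear equation only.

\begin{lemma}\label{lemduh}
Let $1<p\in I$ and $s:=\min(p,2)$. If $f$ is admissible at time $m$, then
\[
\|(G_{m,m+n}f)(x)\|_p\le\|(\sP^nf)(x)\|_p+C\sum_{k<n}\Big(\sum_yg_{n-k-1}(x-y)^s\|(\sP^kf)(y)\|_p^s\Big)^{1/s},
\]
where $C$ depends only on $p$, $\nu$ and $\|\xi\|_p$.
\end{lemma}

\begin{proof}
Telescoping gives
\[
G_{m,m+n}f=\sP^nf+\nu\sum_{k<n}G_{m+k+1,m+n}(\xi_{m+k}\,\sP^kf).
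\]
In the $k$th term, the matrix, $\xi_{m+k}$ and $f$ are independent. The Marcinkiewicz--Zygmund inequality yields $\|\sum_yc_y\xi_{m+k}(y)\|_p\le C\|c\|_{\ell^s}$ for constants $c_y$. Apply it conditionally on the matrix and on $f$, and then use Minkowski's inequality in $L^{p/s}$.
\end{proof}

The equality of the two limits in Proposition \ref{prlin} is trivial for local $\sL$. In general it is a form of Wiener's lemma, and we prove it by a localization akin to Sj\"ostrand's \cite{Sj}.

\begin{proof}[Proof of Proposition \ref{prlin}]
The case $\nu=0$ follows from \eqref{subexp}, so let $\nu>0$. Lemma \ref{lempin} gives $a_{n+m+1}\ge\alpha\nu a_na_m$. Minkowski's inequality and independence give $b_{n+m}\le b_nb_m$. By Fekete's lemma,
\begin{equation}\label{fekete}
h:=\lim_n\frac{\ln a_n}n=\sup_{n\ge1}\frac{\ln(\alpha\nu a_{n-1})}n,\qquad\bar h:=\lim_n\frac{\ln b_n}n=\inf_{n\ge1}\frac{\ln b_n}n.
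\end{equation}
Since $\E G_n=\sP^n$, \eqref{subexp} shows that $0\le h\le\bar h\le\ln(1+\nu\|\xi\|_p)$. By H\"older's inequality, $h$ and $\bar h$ are non-decreasing in $p$, and $ph$ is convex in $p$.

Next we prove that $\bar h\le h$ when $p>1$. Fix $T$ and put $\beta_T:=1+C\sum_{j<T}\|g_j\|_{\ell^s}$. By Lemma \ref{lemduh},
\begin{equation}\label{opnorm}
\sup_x\|(G_{m,m+T}f)(x)\|_p\le\beta_T\sup_y\|f(y)\|_p.
\end{equation}
Partition $\Z^d$ into cubes $Q$ of side $L$, and let $\mathcal N(f):=\sum_Q\sup_{x\in Q}\|f(x)\|_p$. Fix a cube $Q'$, and consider $G_{m,m+T}(f\1_{Q'})$. On the $3^d$ cubes equal or adjacent to $Q'$ we use \eqref{opnorm}. On any other cube $Q$ we use the bound $\sum_{z\in Q-Q'}g_T(z)\sup_{Q'}\|f\|_p$. Each such $z$ satisfies $|z|>L$ and occurs for at most $2^d$ cubes $Q$. Summing over $Q'$ gives
\[
\mathcal N(G_{m,m+T}f)\le\Big(3^d\beta_T+2^d\sum_{|z|>L}g_T(z)\Big)\mathcal N(f).
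\]
Iterate this, use $b_{kT}\le L^d\mathcal N(G_{kT}(\bullet,0))$, and let first $k$ and then $L$ tend to infinity. We obtain $e^{\bar hT}\le3^d\beta_T$. Since $\|g_j\|_{\ell^s}\le a_j^{1-1/s}b_j^{1/s}$, letting $T\to\infty$ gives $\bar h\le(1-1/s)h+\bar h/s$. Hence $\bar h\le h$.

For $p\in(1,2)$ we now have $\bar h(1)\le ph(p)\le(2-p)h(1)+2(p-1)h(2)$. Letting $p\downarrow1$ settles the case $p=1$.

The quantities $a_n$ and $b_n$ are continuous in $\nu$. So \eqref{fekete} shows that $h=\bar h$ is both lower and upper semicontinuous at every $\nu>0$. Continuity at $\nu=0$ follows from $0\le h\le\ln(1+\nu\|\xi\|_p)$. Finally, $a_n^2\le\bar\mu_n\le b_n^2$ when $p=2$. Thus \eqref{lambda} identifies $h_\nu(2)$, and the upper limit there is a limit.
\end{proof}

The next estimate is the main step toward Theorem \ref{thtri}. Beyond $p_c$, the noise can amplify any value of the solution into a high peak at a known cost. Below $p_c$, high peaks are rare. So there cannot be many values available for amplification. The concatenation of peaks in Step 1 is adapted from the work of Junk and Lacoin on positive polymers \cite{JL1,JL2}.

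\begin{proposition}\label{prplateau}
Suppose that $\sL$ is local, $\nu>0$ and $1<p_c<\infty$. Put $h:=h_\nu(1)$ and $U_n(x):=e^{-hn}G_n(x,0)$. Then for all $1<p<p_c<r$ and $N\ge2$,
\[
B_N(p):=\sum_{n<N}\sum_y\E(|U_n(y)|^p)\le C(\ln N)^{d+1}N^{(d+1)(1-p/r)}.
\]
\end{proposition}

\begin{proof}
By \eqref{fekete}, $\|U_n(x)\|_p\le e^h/(\alpha\nu)$ for all $p<p_c$. Therefore
\begin{equation}\label{pcbound}
\sup_{n,x}\|U_n(x)\|_{p_c}<\infty.
\end{equation}

\emph{Step 1: High peaks are rare.} Let $S_N:=\max_{n\le N}\max_x|U_n(x)|$ and $S:=\sup_NS_N$. We claim that
\begin{equation}\label{super}
\P\{S_{N+N'+1}>c_1tt'\}\ge c_2\,\P\{S_N>t\}\,\P\{S_{N'}>t'\}
\end{equation}
for constants $c_1,c_2>0$. Order the space-time points by time, breaking ties in a fixed way. Let $(n,y)$ be the first point with $|U_n(y)|>t$. The field $U'_j(x):=e^{-hj}G_{n+1,n+1+j}(y+x,y)$ is a copy of $U$ that is independent of $\sF_{n+1}$. Let $(n',y')$ be the first point with $|U'_{n'}(y')|>t'$. The choice of these two points does not involve $\xi_n(y)$, and $U_{n+1+n'}(y+y')$ is an affine function of $\xi_n(y)$ with slope $\nu e^{-h}U_n(y)U'_{n'}(y')$. As $\xi$ is not constant, $\inf_z\P\{|\xi-z|\ge c\}>0$ for some $c>0$. This proves \eqref{super}.

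Iterate \eqref{super}, and then use \eqref{pcbound}, locality and a union bound:
\[
c_2^{k-1}\P\{S_N>t\}^k\le\P\{S_{k(N+1)}>c_1^{k-1}t^k\}\le C(k(N+1))^{d+1}(c_1^{k-1}t^k)^{-p_c}.
\]
Take $k$th roots and let $k\to\infty$, then $N\to\infty$. We find that $\P\{S>t\}\le Ct^{-p_c}$. So $S$ has finite moments of all orders less than $p_c$.

\emph{Step 2: Amplification.} If $p_c<r'<r$, then $\sup_{n,x}\|U_n(x)\|_{r'}=\infty$. Hence $t^r\P\{|U_{T-1}(v)|>t\}$ is unbounded as a function of $(T,v,t)$. Fix $T$, $v$ and $t$ for which it is so large that $\varrho:=\P\{|U_{T-1}(v)|>t\}$ satisfies
\[
\alpha\nu e^{-h}t\ge\varrho^{-1/r}\qquad\text{and}\qquad0<\varrho\le\tfrac12.
\]
The last bound can be achieved because, by \eqref{pcbound}, $t$ must then be large. Define
\[
X_{n,y}:=e^{-h(T-1)}G_{n+1,n+T}(y+v,y),\qquad\Theta_{n,y}:=\epsilon_n(y)\sgn(X_{n,y})\1_{\{|X_{n,y}|>t\}}.
\]
By \eqref{pin}, $\E[U_{n+T}(y+v)\Theta_{n,y}\mid\sF_n]=\beta U_n(y)$, where
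\[
\beta:=\alpha\nu e^{-h}\E[|X_{0,0}|;|X_{0,0}|>t]\ge\varrho^{1-1/r}.
\]
Successive conditioning gives
\begin{equation}\label{chain}
\E\Big[U_{n+kT}(y+kv)\prod_{i<k}\Theta_{n+iT,y+iv}\,\Big|\,\sF_n\Big]=\beta^kU_n(y).
\end{equation}
The absolute value of the product is the indicator of an event $F_{n,y}$. This event has probability $\varrho^k$, is independent of $\sF_n$, and depends only on the noise within distance $Ck$ of $(n,y)$.

\emph{Step 3: Counting.} Let $\Lambda$ be a set of $O(N^{d+1})$ points with $n<N$, off which $U_n(y)$ vanishes for all $n<N$. Let $k\ge1$ be the least integer with $\varrho^k|\Lambda|\le1$. Then $k\le C\ln N$ and $\varrho^{-k}\le CN^{d+1}$.

Put $Z:=\sum_\Lambda\1_{F_{n,y}}$. Split $\Lambda$ into $O(k^{d+1})$ congruence classes, within each of which the events $F_{n,y}$ are independent. Each class contributes to $Z$ a binomial variable of mean at most one. Hence $\|Z\|_j\le C_jk^{d+1}$ for every $j<\infty$. By Step 1 and H\"older's inequality, $\E(S^pZ)\le Ck^{d+1}$.

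Multiply \eqref{chain} by $\sgn(U_n(y))|U_n(y)|^{p-1}$, take expectations, and sum over $\Lambda$. Then use H\"older's inequality and the independence of $F_{n,y}$ from $\sF_n$:
\[
\varrho^{k(1-1/r)}B_N(p)\le\E\sum_\Lambda S\,|U_n(y)|^{p-1}\1_{F_{n,y}}\le\{\E(S^pZ)\}^{1/p}\{\varrho^kB_N(p)\}^{1-1/p}.
\]
This rearranges to $B_N(p)\le\varrho^{-k(1-p/r)}\E(S^pZ)$, and the proposition follows.
\end{proof}

\section{Proof of main results}\label{sec5}

\subsection{The nonlinear equation}

\begin{proof}[Proof of Theorem \ref{thmain}]
We proceed in four steps.

\emph{Step 1: A block estimate.} Fix $\nu'>\nu_+$. Fix $\nu\in(0,\nu_-)$ if $\nu_->0$, and put $\nu:=0$ otherwise. Let $s(z):=\sigma(z)/z$ for large $|z|$, and $s(z):=\nu'$ for the remaining $z$. Then
\[
\sigma(z)=s(z)z+\sigma_0(z),\qquad\nu\le|s(z)|\le\nu',
\]
where $\sigma_0$ is bounded. In the first case of \eqref{S} we also have $s\ge0$.

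Fix $n_0$ and an event $E\in\sF_{n_0}$ of positive probability, and let $\|\cdot\|$ denote the $L^p$ norm under $\P(\,\cdot\mid E)$. This conditioning does not affect the noise from time $n_0$ on. So Lemma \ref{lempin} and Proposition \ref{prcomp} hold for $\|\cdot\|$ when $m\ge n_0$.

For such $m$, let $w_m:=u_m$ and $w_{k+1}:=\sP w_k+s(u_k)w_k\xi_k$. The difference $D:=u-w$ satisfies $D_m=0$ and
\[
D_{k+1}=\sP D_k+\{s(u_k)D_k+\sigma_0(u_k)\}\xi_k.
\]
Hence $\sup_x\|D_{m+T}(x)\|\le C_T$, where $C_T>0$ does not depend on $m$, $n_0$ or $E$. Proposition \ref{prcomp}(a) and \eqref{twosided} now give, for all $x$ and $v$,
\begin{equation}\label{block}
\alpha\nu\,g^\nu_{T-1}(v)\|u_m(x)\|-C_T\le\|u_{m+T}(x+v)\|\le b^{\nu'}_T\sup_y\|u_m(y)\|+C_T.
\end{equation}

\emph{Step 2: The upper bound.} Take $n_0=0$, with $E$ the whole space, and let $V_n:=\sup_x\|u_n(x)\|_p$. Since $b_T^{\nu'}\ge1$, \eqref{block} gives $V_{kT}\le Ck(b_T^{\nu'})^k$ for $k\ge1$. Also $V_{n+1}\le C(1+V_n)$. Thus $\limsup_nn^{-1}\ln V_n\le T^{-1}\ln b^{\nu'}_T$. Let $T\to\infty$ and $\nu'\downarrow\nu_+$, and apply Proposition \ref{prlin}.

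\emph{Step 3: The lower bound.} Since $\mathbf u$ is unbounded, some $\sigma(u_m(y))$ is not a.s.\ zero. For $n>m$ we have
\[
\E[\epsilon_m(y)u_n(x)\mid\sF_m]=\alpha P^{n-m-1}_{x,y}\sigma(u_m(y)).
\]
By \eqref{subexp}, this proves the lower bound when $h_{\nu_-}(p)=0$. If $\inf_y|\sigma(u_0(y))|>0$, we may take $m=0$ and any $y$, and the bound is uniform in $x$.

Now suppose that $0<h'<h_{\nu_-}(p)$. Choose $\nu$ so that $h_\nu(p)>h'$. Then choose $T$ and $v$ so that $\alpha\nu g^\nu_{T-1}(v)\ge2e^{h'T}$. By \eqref{block},
\[
\|u_m(x)\|\ge C_T\qquad\text{implies}\qquad\|u_{m+T}(x+v)\|\ge e^{h'T}\|u_m(x)\|.
\]
As $\mathbf u$ is unbounded, we can select $n_0$ and $y$ so that $E:=\{|u_{n_0}(y)|>C_T\}$ has positive probability. Induction yields
\begin{equation}\label{launch}
\|u_{n_0+kT}(y+kv)\|_p\ge\P(E)^{1/p}C_Te^{h'kT}\qquad\text{for all $k\ge0$}.
\end{equation}
The times between blocks are covered by the inequality
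\[
\|u_{n+1}(x)\|_p\ge\alpha\|\sigma(u_n(x))\|_p\ge\alpha\nu\|u_n(x)\|_p-C.
\]
Letting $h'\uparrow h_{\nu_-}(p)$ proves \eqref{main}. If $n_0$ can be chosen so that $\inf_y\P\{|u_{n_0}(y)|>C_T\}>0$, then we may take $y=x-kv$ in \eqref{launch}, and the bound is again uniform in $x$.

\emph{Step 4: Unboundedness.} Suppose that $L_\sigma>0$. Apply Proposition \ref{prcomp}(b) with $\nu=L_\sigma$ and $\Phi(z):=(|z|-\ell)_+$, and put $\beta:=\alpha L_\sigma$. Since $\Phi$ is even and convex, $\Phi(a+b)+\Phi(a-b)\ge2\Phi(b)$. Averaging over $\epsilon_0(y)$ therefore gives
\begin{equation}\label{unb}
\E\Phi(u_{n+1}(y+v))\ge\E\Phi\big((\hat G_{n+1}u_0)(y+v)\big)\ge\E\Phi\big(\beta u_0(y)\hat G_n(v,0)\big).
\end{equation}
Condition on the event that $\epsilon=1$ on a finite set of space-time points, and let that set increase. This shows that the essential supremum of $\hat G_n(v,0)$ is at least $(\sP+\beta\sI)^n(v,0)$. By \eqref{subexp}, applied to the walk $(\sP+\beta\sI)/(1+\beta)$, the supremum of the latter over $v$ tends to infinity with $n$.

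So if $u_0(y)\ne0$, the right side of \eqref{unb} is positive for suitable $n$ and $v$, and $\mathbf u$ is unbounded. If $\inf|u_0|>0$, it is bounded below uniformly in $y$. Since $\sup_x\|u_{n+1}(x)\|_2<\infty$, the Cauchy--Schwarz inequality then gives $\inf_x\P\{|u_{n+1}(x)|>\ell\}>0$. By Step 3, this proves the last assertion.
\end{proof}

\begin{remark}\label{remsharp}
Given $0<\nu_-<\nu_+$, let $u_0\equiv1$ and $\sigma(z):=s(|z|)z$. Here $s$ equals $\nu_-$ and $\nu_+$ alternately on the intervals $[2z_k,z_{k+1}]$, is affine on $[z_k,2z_k]$, and is constant on $[0,z_1]$. The Lipschitz constant of $\sigma$ is at most $3\nu_+$, whatever the $z_k$ are.

Having fixed $z_1,\dots,z_k$, apply Theorem \ref{thmain} to the coefficient that keeps its current slope forever. This gives $n_k\ge k$ such that $n_k^{-1}\ln\|u_{n_k}(0)\|_p$ is within $1/k$ of the corresponding $h_{\nu_\pm}(p)$. By dominated convergence, we can take $z_{k+1}$ so large that later choices change this number by at most $1/k$. For the resulting $\sigma$, both outer inequalities in \eqref{main} are equalities.
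\end{remark}

\begin{remark}\label{remRio}
Without \eqref{S}, for $2\le p\in I$ one still has
\[
\limsup_{n\to\infty}\frac1n\sup_x\ln\|u_n(x)\|_p\le\frac12\ln\Upsilon^{-1}\Big(\frac1{(p-1)\|\xi\|_p^2\,\nu_+^2}\Big).
\]
Indeed, Rio's inequality \cite{Rio} states that $\|X+Y\|_p^2\le\|X\|_p^2+(p-1)\|Y\|_p^2$ when $p\ge2$ and $\E(Y\mid X)=0$. Applied term by term in Duhamel's formula, it gives, for every $\nu'>\nu_+$,
\[
V_{n+1}^2\le\sup_xu_0(x)^2+(p-1)\|\xi\|_p^2\sum_{j\le n}q_{n-j}(\nu'^2V_j^2+C).
\]
By induction, $\rho^{-n}V_n^2$ is bounded whenever $\rho>1$ and $(p-1)\|\xi\|_p^2\nu'^2\Upsilon(\rho)<1$.
\end{remark}

\subsection{Intermittency}

We use Bonami's inequality \cite{Bonami}. If $Y$ is a homogeneous multilinear form of degree $k$ in independent uniform signs, and $s'$ is conjugate to $s\in(1,2]$, then $\|Y\|_{s'}\le(s-1)^{-k/2}\|Y\|_2$. By H\"older's inequality,
\begin{equation}\label{bonami}
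\|F\|_s\ge(s-1)^{k/2}\,\E(FY)/\|Y\|_2\qquad\text{for every $F\in L^s$}.
\end{equation}
Hypercontractivity has been used for upper bounds on polymer moments, for instance in \cite{CSZ}. Here we apply its dual form, first to the solution and then to its square.

\begin{proof}[Proof of Theorem \ref{threc}]
Fix $N$ and $k$. A \emph{chain} is a sequence $(j_i,z_i)_{i=1}^k$ with $0\le j_i<N$ and $z_i\in\Z^d$.

\emph{Step 1: $h_\nu(p)>0$ for $p\in(1,2]$.} To a chain associate the points $(n_i,x_i)$, where $n_i:=j_1+\dots+j_i+i-1$ and $x_i:=z_1+\dots+z_i$. Set
\[
F:=\sum_xG_{kN}(x,0),\qquad Y:=\sum_{\text{chains}}\prod_{i=1}^kP^{j_i}_{z_i,0}\,\epsilon_{n_i}(x_i),\qquad R_N:=\sum_{j<N}q_j.
\]
We have $\E A_n=\sP$ and $\E[\epsilon_n(z)A_n(x,y)]=\alpha\nu\1_{\{x=y=z\}}$. Expanding $G_{kN}$ over paths gives $\E(FY)=(\alpha\nu R_N)^k$, while $\|Y\|_2^2=R_N^k$. By \eqref{bonami},
\[
b_{kN}\ge\|F\|_p\ge\big(\alpha\nu\sqrt{(p-1)R_N}\big)^k.
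\]
Lemma \ref{lemrec} shows that $R_N\to\infty$. Hence $h_\nu(p)>0$.

\emph{Step 2: $h_\nu(r)>h_\nu(2)$ for $r\in(2,4]\cap I$.} Choose $y_1\ne y_2$ with $P_{y_1,0}P_{y_2,0}>0$. Let $n:=k(N+2)$ and $F:=\sum_xG_n(x,0)^2$, and expand $F$ over pairs of paths. One time step has expected weight
\[
\E[A_m(a,a')A_m(b,b')]=P_{a,a'}P_{b,b'}+\nu^2\1_{\{a=a'=b=b'\}}.
\]
If the step is \emph{marked} by a factor $\epsilon_m(x)\epsilon_m(x')$ with $x\ne x'$, its expected weight is instead
\[
(\alpha\nu)^2\1_{\{a=a',\ b=b',\ \{a,b\}=\{x,x'\}\}}.
\]
All these weights are non-negative. So discarding pairs of paths gives lower bounds.

A \emph{diamond} is the following sequence of three steps. The two paths move from a common site $z$ to $z+y_1$ and $z+y_2$. They stay there during a step that is marked at those two sites. They then move to the common site $z+y_1+y_2$. Its weight is $\omega:=(\alpha\nu P_{y_1,0}P_{y_2,0})^2>0$.

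Given a chain, let the two paths start at $0$. For $i=1,\dots,k$ in turn, let them travel in any way for $j_i$ steps to a common site, with displacement $z_i$, and then perform a diamond. Let $\zeta$ be the product of the $2k$ signs that mark these diamonds. Distinct chains give distinct monomials $\zeta$, and
\[
\E(F\zeta)\ge\omega^k\,\bar\mu_{n-\sum_i(j_i+3)}\prod_{i=1}^k\mu_{j_i}(z_i).
\]
With $\lambda$ as in \eqref{lambda}, set
\[
Y:=\sum_{\text{chains}}\zeta\prod_{i=1}^k\lambda^{-j_i}\mu_{j_i}(z_i),\qquad R'_N:=\sum_{j<N}\sum_z\lambda^{-2j}\mu_j(z)^2.
\]
Then $\|Y\|_2^2=(R_N')^k$. Because $\bar\mu_j^{1/j}\to\lambda$, we have $\min_{j\le n}\lambda^{-j}\bar\mu_j=e^{-o(n)}$. Therefore
\[
\E(FY)\ge\lambda^ne^{-o(n)}(\omega\lambda^{-3}R'_N)^k.
\]
Apply \eqref{bonami} with $s=r/2$ and degree $2k$. Note that $\|F\|_{r/2}\le b_n^2$, where $b_n$ is computed in $L^r$. Letting $k\to\infty$ gives
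\[
2h_\nu(r)\ge\ln\lambda+\frac1{N+2}\ln\Big[\Big(\frac r2-1\Big)\omega\lambda^{-3}\sqrt{R'_N}\Big].
\]
By Lemma \ref{lemrec}, $R_N'\to\infty$. Since $\ln\lambda=2h_\nu(2)$, we get $h_\nu(r)>h_\nu(2)$. Hence $p_c\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thtri}]
If $p_c=\infty$, then $h_\nu\equiv h_\nu(2)$, and (II) or (III) holds. So assume that $1<p_c<\infty$, and use the notation of Proposition \ref{prplateau}. The exponent $(d+1)(1-p/r)$ there tends to $0$ as $p\uparrow p_c$ and $r\downarrow p_c$. We compare that estimate with lower bounds for $B_N(p)$.

Suppose first that $h=0$. Then $\E(|U_n(y)|^p)\ge(P^n_{y,0})^p$. Lemma \ref{lemdiff}, with $K(1,x):=P_{x,0}$, gives $B_N(p)\ge cN^{1-(p-1)d/2}$. Hence $1-(p_c-1)d/2\le0$, which is (II).

Suppose next that $h>0$ and $p_c\le2$. Let $1<p<p_c$ and $\beta_n:=\|g_n\|_{\ell^p}$. Apply Lemma \ref{lemduh} to $f=G_m(\bullet,0)$, and take $\ell^p$ norms in $x$. Since $s=p$, this gives
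\[
\beta_{m+n}\le\beta_m\Big(1+C\sum_{j<n}\beta_j\Big).
\]
Iterate with $n$ fixed. As $\beta_m^{1/m}\to e^h$, we obtain $e^{hn}\le1+C\sum_{j<n}\beta_j$. Multiply by $e^{-hn}$ and sum over $1\le n\le N$. Because $h>0$,
\[
N\le C\Big(1+\sum_{j<N}e^{-hj}\beta_j\Big)\le C\big(1+N^{1-1/p}B_N(p)^{1/p}\big).
\]
Thus $B_N(p)\ge cN$ for large $N$. This contradicts Proposition \ref{prplateau} when $p$ and $r$ are close to $p_c$.

The remaining case is $h>0$ and $p_c>2$. Then $h=h_\nu(2)=\frac12\ln\lambda$. For $2\le p<p_c$ we have $\E(|U_n(y)|^p)\ge cW(n+1,y)^{p/2}$, with $W$ as in \eqref{KW}. Lemma \ref{lemdiff} gives $B_N(p)\ge cN^{1-(p/2-1)d/2}$. Hence $1-(p_c/2-1)d/2\le0$, which is (III).
\end{proof}

\section{An example}\label{sec6}

Let $d\ge3$. Suppose that the increments of the walk are uniform on $\{-1,1\}^d$, and that $\xi$ is uniform on $\{-1,1\}$. For large $\nu$, case (III) then occurs.

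\begin{proposition}\label{prex}
For all sufficiently large $\nu$,
\[
h_\nu(p)=\tfrac12\ln\Upsilon^{-1}(\nu^{-2})>0\qquad\text{for all $p\in[1,4]$}.
\]
\end{proposition}

By Theorem \ref{thmain}, every unbounded solution with $\sigma(z)/z\to\nu$ then grows exponentially, and yet $\gamma(p)/p$ is constant on $[1,4]$. The proof uses a Lyapounov functional weighted by a Green function, a device that Carmona and Hu \cite{CH} used for polymers.

\begin{proof}
It suffices to show that $h_\nu(4)\le\frac12\ln\lambda$, where $\lambda:=\Upsilon^{-1}(\nu^{-2})$. Since $1/\lambda\le\Upsilon(\lambda)\le1/(\lambda-1)$, we have $\nu^2\le\lambda\le\nu^2+1$. All $O(\cdot)$ terms below refer to $\nu\to\infty$, with constants that depend only on $d$.

\emph{Step 1: A Green function.} Define $\rho>0$ and a symmetric probability law $J$ by
\[
\rho J(x):=\nu^2\sum_{k\ge1}\lambda^{-k-1}(P^k_{x,0})^2.
\]
Then $\nu^2/\lambda=1-\rho$. Because $(P_{x,0})^2=q_1P_{x,0}$, we have
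\[
\rho=q_1\nu^{-2}+O(\nu^{-4})\qquad\text{and}\qquad J(x)\ge(1-O(\nu^{-2}))P_{x,0}.
\]
In particular, $J$ and $P_{\bullet,0}$ differ by $O(\nu^{-2})$ in $\ell^1$, and $1-\hat J\ge(1-O(\nu^{-2}))(1-\phi)$. Now
\[
\sum_{k\ge0}P^k_{0,0}=\sum_{k\ge0}\Big[4^{-k}\binom{2k}k\Big]^d\le1+\pi^{-3/2}\sum_{k\ge1}k^{-3/2}<1.47.
\]
By Fourier inversion, $\sum_{k\ge0}J^{*k}(0)<1.47$ for large $\nu$. Put $\eta:=0.01$ and $\Gamma:=\eta\delta_0+\sum_{k\ge1}J^{*k}$. Then $0\le\Gamma\le2$, and
\begin{equation}\label{green}
4\Gamma(0)\le2(1-\eta),\qquad\Gamma*(J-\delta_0)=-(1-\eta)J-\eta\delta_0.
\end{equation}

\emph{Step 2: The functional.} For a finitely supported non-random $f$, write $|f|:=\|f\|_{\ell^4}$ and $f':=A_0f=\sP f+\nu\xi_0f$. With $\langle\cdot,\cdot\rangle$ the $\ell^2$ pairing, define
\begin{align*}
e_f&:=\sum_{k\ge0}\lambda^{-k}(\sP^kf)^2,\qquad\qquad Q(f):=\langle e_f,\Gamma*e_f\rangle,\\
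H(f)&:=\langle f^2,(\sP f)^2\rangle-q_1\langle f^2,\sP(f^2)\rangle=\sum_xf(x)^2\sum_{y\ne y'}P_{x,y}P_{x,y'}f(y)f(y'),
\end{align*}
and $\mathcal V:=Q+4\nu^{-2}\Gamma(0)H$. We have $Q(f)\ge\eta|f|^4$ and $|H(f)|\le|f|^4$. So $\mathcal V(f)\ge\frac\eta2|f|^4$ for large $\nu$. We claim that
\begin{equation}\label{lyap}
\E\mathcal V(f')\le\lambda^2\mathcal V(f).
\end{equation}
Iterating \eqref{lyap} gives $\sum_x\E[G_n(x,0)^4]=O_\nu(\lambda^{2n})$, which proves the proposition.

\emph{Step 3: Proof of \eqref{lyap}.} A direct computation gives
\[
\bar e:=\lambda^{-1}\E e_{f'}=e_f+\rho(J-\delta_0)*f^2.
\]
By \eqref{green} and the inequality $e_f\ge f^2$,
\begin{equation}\label{drift}
\langle\bar e,\Gamma*\bar e\rangle\le Q(f)-2q_1\nu^{-2}\big\{(1-\eta)\langle f^2,\sP(f^2)\rangle+\eta|f|^4\big\}+O(\nu^{-4})|f|^4.
\end{equation}
Next, $\lambda^{-1}e_{f'}-\bar e=\sum_{k\ge0}D_k$, where
\[
D_k:=\lambda^{-k-1}\big\{(\sP^kf')^2-\E[(\sP^kf')^2]\big\}.
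\]
Since $\xi^2=1$, we have $D_0=2\nu\lambda^{-1}\xi_0f\,\sP f$. Also $|\sP^kf'|\le(1+\nu)|f|$. Hence $(\E\|D_k\|^2_{\ell^2})^{1/2}$ is $O(\nu^{-1})|f|^2$ for $k=0$, and $O(\nu^{-2k})|f|^2$ uniformly for $k\ge1$. The centered variables $D_k(x)$ and $D_l(y)$ are independent unless $\max_i|x_i-y_i|\le k+l$. By the Cauchy--Schwarz inequality, the terms with $(k,l)\ne(0,0)$ therefore contribute only to the error in
\begin{equation}\label{fluct}
\lambda^{-2}\E Q(f')-\langle\bar e,\Gamma*\bar e\rangle=\sum_{k,l}\E\langle D_k,\Gamma*D_l\rangle=4\nu^{-2}\Gamma(0)\langle f^2,(\sP f)^2\rangle+O(\nu^{-3})|f|^4.
\end{equation}
Finally, $\E H(\nu\xi_0f)=0$, and $H$ comes from a four-linear form that is bounded on $\ell^4$. Thus $\lambda^{-2}\E H(f')=O(\nu^{-1})|f|^4$. Combining this with \eqref{drift} and \eqref{fluct}, we get
\[
\lambda^{-2}\E\mathcal V(f')-\mathcal V(f)\le\frac{q_1}{\nu^2}\Big\{\big(4\Gamma(0)-2(1-\eta)\big)\langle f^2,\sP(f^2)\rangle-2\eta|f|^4\Big\}+O(\nu^{-3})|f|^4.
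\]
By \eqref{green}, the right side is at most $0$ for large $\nu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCCK} Baudoin, F., Chen, H., Chen, L. and Kj{\ae}rsgaard, S. (2026). Intermittency for the parabolic Anderson model on spaces with sub-Gaussian heat kernel estimates. arXiv:2610.20421.

\bibitem{BCL} Berger, Q., Chong, C. and Lacoin, H. (2021). The stochastic heat equation with multiplicative L\'evy noise: Existence, moments, and intermittency. arXiv:2111.07988.

\bibitem{BN} Berger, Q. and Nakajima, S. (2026). Sharp behavior of the free energy for the two-dimensional directed polymer model. arXiv:2605.30707.

\bibitem{Bonami} Bonami, A. (1970). \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Ann. Inst. Fourier} \textbf{20} 335--402.

\bibitem{CSZ} Caravenna, F., Sun, R. and Zygouras, N. (2018). The two-dimensional KPZ equation in the entire subcritical regime. arXiv:1812.03911.

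\bibitem{CH} Carmona, P. and Hu, Y. (2006). Strong disorder implies strong localization for directed polymers in a random environment. \emph{ALEA} \textbf{2} 217--229.

\bibitem{CM} Carmona, R.A. and Molchanov, S.A. (1994). Parabolic Anderson problem and intermittency. \emph{Mem. Amer. Math. Soc.} \textbf{108}, no.~518.

\bibitem{CK} Chen, L. and Kim, K. (2019). Stochastic comparisons for stochastic heat equation. arXiv:1912.05350.

\bibitem{CFG} Cox, J.T., Fleischmann, K. and Greven, A. (1996). Comparison of interacting diffusions and an application to their ergodic theory. \emph{Probab. Theory Related Fields} \textbf{105} 513--528.

\bibitem{DES} Derrida, B., Evans, M.R. and Speer, E.R. (1993). Mean field theory of directed polymers with random complex weights. \emph{Comm. Math. Phys.} \textbf{156} 221--244.

\bibitem{FK09} Foondun, M. and Khoshnevisan, D. (2009). Intermittence and nonlinear parabolic stochastic partial differential equations. \emph{Electron. J. Probab.} \textbf{14} 548--568.

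\bibitem{FK12} Foondun, M. and Khoshnevisan, D. (2012). An asymptotic theory for randomly forced discrete nonlinear heat equations. \emph{Bernoulli} \textbf{18} 1042--1060.

\bibitem{JKM} Joseph, M., Khoshnevisan, D. and Mueller, C. (2017). Strong invariance and noise-comparison principles for some parabolic stochastic PDEs. \emph{Ann. Probab.} \textbf{45} 377--403. arXiv:1404.6911.

\bibitem{Junk} Junk, S. (2022). Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.

\bibitem{JL1} Junk, S. and Lacoin, H. (2024). The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.

\bibitem{JL2} Junk, S. and Lacoin, H. (2025). Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.

\bibitem{MM} Medina-Espinosa, L. and Moreno Flores, G.R. (2023). Directed polymers in complex-valued random environments on the tree. arXiv:2310.02209.

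\bibitem{Rio} Rio, E. (2009). Moment inequalities for sums of dependent random variables under projective conditions. \emph{J. Theoret. Probab.} \textbf{22} 146--163.

\bibitem{Sj} Sj\"ostrand, J. (1995). Wiener type algebras of pseudodifferential operators. \emph{S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles} 1994--1995, Exp.~IV. \'Ecole Polytechnique.

\end{thebibliography}

\end{document}
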